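\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Spec}{\operatorname{Spec}_R}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Lb}{\overline{L}}

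\title{Reidemeister spectra and the exact $R_\infty$--nilpotency index\\ of groups determined by graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a formula for the Reidemeister spectrum of the 2-step nilpotent group associated to an arbitrary finite graph. For every $c$ we also characterise the graphs whose $c$-step nilpotent group has the $R_\infty$--property. This determines the $R_\infty$--nilpotency index of every non-abelian right-angled Artin group, for which Witdouck obtained lower and upper bounds. The same threshold governs the metabelian quotients. As applications we compute the index of free products of free abelian groups of rank at least two, find a large family of groups with full spectrum, and show that for every fixed $c\geq 2$ it is coNP-complete to decide the $R_\infty$--property from the graph.
\end{abstract}

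\section{Introduction}

This paper is about the number of twisted conjugacy classes of automorphisms of nilpotent groups that are defined by a graph. An automorphism $\varphi$ of a group $G$ gives an action $z\cdot x=zx\varphi(z)^{-1}$ of $G$ on itself. The number of orbits is the \emph{Reidemeister number} $R(\varphi)$, and the set $\Spec(G)$ of all these numbers is the \emph{Reidemeister spectrum}. The group has the \emph{$R_\infty$--property} when $\infty$ is the only element of its spectrum.

The interest in these numbers comes from fixed point theory. For a self-map $f$ of a closed manifold of dimension at least three, Wecken's theorem identifies the least number of fixed points in the homotopy class of $f$ with the Nielsen number $N(f)$ (see \cite{Jiang}). On a nilmanifold, $N(f)$ can be read off from the induced map $f_*$ on the fundamental group: it equals $R(f_*)$ if that number is finite and is zero otherwise (see \cite{HK}). So the spectrum of the fundamental group lists the minimal numbers of fixed points of self-homotopy equivalences, and the $R_\infty$--property says that all of these maps can be deformed to have no fixed points.

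Let $A_\Gamma$ be the right-angled Artin group of a graph $\Gamma$, let $G_{\Gamma,c}=A_\Gamma/\gamma_{c+1}(A_\Gamma)$ and put $G_\Gamma=G_{\Gamma,2}$. K.~Dekimpe and M.~Lathouwers \cite{DL} approached $\Spec(G_\Gamma)$ by three methods, which use vertex degrees, simplicial joins and connected components. They obtained a sufficient condition for the $R_\infty$--property, a product formula for joins (generalised by P.~Senden \cite{Senden}), and the spectra of several families.

The strongest general result that we know of is due to T.~Witdouck \cite{Wit}. It concerns the \emph{$R_\infty$--nilpotency index} of $A_\Gamma$, that is, the least $c$ for which $G_{\Gamma,c}$ has the $R_\infty$--property. Call two vertices \emph{twins} if their transposition is an automorphism of $\Gamma$, and call the classes of twins \emph{coherent components}. Witdouck proved that, if $\Gamma$ is not complete, the index lies between
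\begin{equation}\label{eq:bounds}
\xi(\Gamma)=\min\,(|\lambda|+|\mu|)\qquad\text{and}\qquad
\Xi(\Gamma)=\min\begin{cases}|\lambda|+|\mu|+\max\{|\lambda|,|\mu|\}&\text{if }\lambda\neq\mu,\\ 2|\lambda|&\text{if }\lambda=\mu,\end{cases}
\end{equation}
where both minima run over the pairs of coherent components that do not commute. He also showed that the index is $2$ when there are no twins. For free groups the two bounds agree and give a theorem of Dekimpe and D.~Gon\c{c}alves \cite{DG}. In general they leave a gap, already for the question whether $G_\Gamma$ has the $R_\infty$--property (compare \cite[Section 6]{LW}).

We close this gap. Our main result, Theorem \ref{thm:main}, shows for every non-complete graph that the index equals a combinatorial number $\rho(\Gamma)$, given in Definition \ref{def:rho}. Besides the sizes of the coherent components, it involves the powers of $2$ that divide the orbit lengths of graph automorphisms. For $c=2$ the answer is the following (Corollary \ref{cor:two}):
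\begin{quote}
\emph{$G_\Gamma$ has the $R_\infty$--property if and only if, for every automorphism of $\Gamma$, there are two non-adjacent vertices without twins whose orbit lengths have the same $2$-adic valuation.}
\end{quote}
Unlike the bounds \eqref{eq:bounds}, the exact answer cannot be evaluated in polynomial time unless $\mathrm{P}=\mathrm{NP}$ (Theorem \ref{thm:conp}). We also describe $\Spec(G_\Gamma)$, for every graph, as the set of values of finitely many explicit polynomials (Theorem \ref{thm:spectrum}). No decomposition of the graph is needed. We do not address the Diophantine question of whether a given integer is such a value.

Sections \ref{sec:prelim} and \ref{sec:groups} collect the background. The proofs then take three steps. Section \ref{sec:normal} brings automorphisms into a normal form; this step is known from \cite{DaM,DeM,Wit} and is included for completeness. Section \ref{sec:spectrum} computes the spectrum and Section \ref{sec:rinfty} determines the index. The last section contains examples.

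\section{Preliminaries on twisted conjugacy and graphs}\label{sec:prelim}

\subsection{Twisted conjugacy}
We write $\N_0$ for the set of positive integers and call a spectrum \emph{full} if it equals $\N_0\cup\{\infty\}$. For an integer $x\neq0$ we put $|x|_\infty=|x|$, and we put $|0|_\infty=\infty$. The lower central series of $G$ is written $\gamma_d(G)$, and $\varphi_d$ is the linear map that $\varphi\in\Aut(G)$ induces on $(\gamma_d(G)/\gamma_{d+1}(G))\otimes\C$.

\begin{proposition}[{\cite[Lemma 2.7 and Corollary 4.2]{Rom}, \cite[Lemma 2.2]{DG}}]\label{prop:R}
Let $G$ be a finitely generated nilpotent group and $\varphi\in\Aut(G)$. Then $R(\varphi)=\infty$ if and only if some $\varphi_d$ has eigenvalue $1$. If all factors $\gamma_d(G)/\gamma_{d+1}(G)$ are torsion-free, then $R(\varphi)=\prod_d|\det(1-\varphi_d)|_\infty$.
\end{proposition}

Twisted conjugacy classes map onto those of a quotient by a characteristic subgroup. Hence a group has the $R_\infty$--property as soon as one such quotient has it.

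\subsection{Coherent components}
Throughout, $\Gamma=(V,E)$ is a finite simple graph with $V\neq\emptyset$, and $\lk(v)$ is the set of neighbours of $v$. Distinct vertices $u,v$ are twins exactly when $\lk(u)\setminus\{v\}=\lk(v)\setminus\{u\}$. Being equal or twins is an equivalence relation, and $\Lambda$ denotes the set of its classes. From now on we simply call these classes \emph{components}.

\begin{definition}
An unordered pair $\{\lambda,\mu\}$ of components, where $\lambda=\mu$ is allowed, is \emph{non-commuting} if there are distinct non-adjacent vertices $u\in\lambda$ and $v\in\mu$. The set of these pairs is denoted by $\cN$. A \emph{symmetry} of $\Gamma$ is a permutation of $\Lambda$ that preserves $\cN$ and the sizes of the components.
\end{definition}

Every permutation of a single component is an automorphism of $\Gamma$. So distinct vertices $u\in\lambda$ and $v\in\mu$ are non-adjacent if and only if $\{\lambda,\mu\}\in\cN$. Each automorphism of $\Gamma$ induces a symmetry. Conversely, number the vertices of each component $\lambda$ as $v_{\lambda,1},\dots,v_{\lambda,|\lambda|}$. A symmetry $\psi$ then gives the automorphism $v_{\lambda,j}\mapsto v_{\psi\lambda,j}$ of $\Gamma$, which we also denote by $\psi$.

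\section{Nilpotent groups and Lie algebras associated to graphs}\label{sec:groups}

We follow the convention of \cite{DL} that adjacent vertices commute. The papers \cite{DaM,DeM,LW,Wit} use the complementary graph.

\begin{definition}
Let $A_\Gamma=\langle V\mid [u,v]=1\text{ for }uv\in E\rangle$ and let $A_\Gamma''$ be its second derived subgroup. For $c\geq 2$ we set
\[G_{\Gamma,c}=A_\Gamma/\gamma_{c+1}(A_\Gamma)\qquad\text{and}\qquad Q_{\Gamma,c}=A_\Gamma/A_\Gamma''\gamma_{c+1}(A_\Gamma).\]
Let $L$ be the complex Lie algebra with generators $V$ and relations $[u,v]=0$ for $uv\in E$, and let $\Lb=L/L''$ be its largest metabelian quotient. Their parts of degree $d$ are $L_d$ and $\Lb_d$.
\end{definition}

\begin{theorem}[\cite{DK} for $A_\Gamma$, \cite{PS} for $A_\Gamma/A_\Gamma''$]\label{thm:gr}
The lower central factors of $A_\Gamma$ are free abelian. The identity on $V$ identifies $L$ and $\Lb$ with the complexified graded Lie rings of the lower central series of $A_\Gamma$ and $A_\Gamma/A_\Gamma''$, respectively.
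\end{theorem}

The statement about $A_\Gamma/A_\Gamma''$ is only needed for our results on $Q_{\Gamma,c}$ and on solvable quotients.

Put $W=L_1=\C^V$ and let $W_\lambda$ be the span of a component $\lambda$. We have $L_2=\Lb_2=(\bigwedge^2W)/K$, where $K$ is spanned by the $u\wedge v$ with $uv\in E$. Let $\cG$ be the stabiliser of $K$ in $\GL(W)$ and put $\cG_\Z=\cG\cap\GL(\Z^V)$. The algebraic group $\cG$ acts on $L$ and $\Lb$ by graded automorphisms, and the matrices of $g$ on $L_d$ and $\Lb_d$ are polynomial in the entries of $g$. If $\varphi$ is an automorphism of $G_{\Gamma,c}$ (respectively $Q_{\Gamma,c}$), then $\varphi_1\in\cG_\Z$, and for $d\leq c$ the map $\varphi_d$ is the action of $\varphi_1$ on $L_d$ (respectively $\Lb_d$).

Both Lie algebras have a finer grading. A \emph{multidegree} is a formal sum $m=\sum m(v)v$ with non-negative integer coefficients. It has a degree $|m|=\sum m(v)$ and a support $\supp m\subseteq V$. Let $L[m]$ be spanned by the brackets in which each $v$ occurs $m(v)$ times. Then $L_d=\bigoplus_{|m|=d}L[m]$, and likewise for $\Lb$.

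\begin{lemma}\label{lem:support}
Let $m$ be a multidegree with $\supp m=S_1\sqcup S_2$, where $S_1$ and $S_2$ are non-empty.
\begin{enumerate}
\item[(i)] If every vertex of $S_1$ is adjacent to every vertex of $S_2$, then $L[m]=0$.
\item[(ii)] If no vertex of $S_1$ is adjacent to a vertex of $S_2$, then $\Lb[m]\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the subalgebras generated by $S_1$ and by $S_2$ commute. Their sum is therefore a subalgebra. It contains $L[m]$, but it only involves multidegrees supported in $S_1$ or in $S_2$.

For (ii), let $e_{11},e_{12}$ be $2\times2$ matrix units over the polynomial ring $\C[t_v\mid v\in V]$. Send $v\in S_1$ to $t_ve_{11}$, send $v\in S_2$ to $t_v(e_{11}+e_{12})$, and send the other vertices to $0$. Adjacent vertices go to commuting matrices, and upper triangular $2\times 2$ matrices form a metabelian Lie algebra. So this defines a homomorphism on $\Lb$. A bracket $[w_1,[\dots,[w_r,[u,v]]\dots]]$ of multidegree $m$ with $u\in S_1$ and $v\in S_2$ is sent to $\prod_w t_w^{m(w)}e_{12}\neq0$.
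\end{proof}

\section{The first step: a normal form for automorphisms}\label{sec:normal}

The structure of $\cG$ was found by S.G.~Dani and M.~Mainkar \cite{DaM} and by J.~Der\'e and Mainkar \cite{DeM}. Let $E_{uv}$ send $v$ to $u$ and all other vertices to $0$. Let $\cA$ be the span of the $E_{uv}$ with $\lk(v)\setminus\{u\}\subseteq\lk(u)\setminus\{v\}$. For such $u,v$ we have $\deg v\leq\deg u$, with equality if and only if $u$ and $v$ lie in the same component.

\begin{lemma}[\cite{DaM,DeM}]\label{lem:G}
The group $\cG$ contains $\prod_\lambda\GL(W_\lambda)$. Every $g\in\cG$ can be written as $Ph$, where $P$ is the permutation matrix of an automorphism of $\Gamma$ and $h\in\cA$.
\end{lemma}
\begin{proof}
The diagonal torus $T$ lies in $\cG$. Hence the Lie algebra of $\cG$ is spanned by the $E_{uv}$ that it contains. The derivation induced by $E_{uv}$ preserves $K$ if and only if $u\wedge w\in K$ for all $w\in\lk(v)$. So this Lie algebra is $\cA$. It contains the Lie algebra of the connected group $\prod_\lambda\GL(W_\lambda)$, which proves the first claim.

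Since $E_{uv}E_{vw}=[E_{uv},E_{vw}]$ for distinct $u,v,w$, the space $\cA$ is an associative algebra. It thus contains the identity component $\cG^0$, which is generated by $\exp\cA$. The maximal tori $T$ and $g^{-1}Tg$ of $\cG^0$ are conjugate, so $gh^{-1}$ normalises $T$ for some $h\in\cG^0$. After multiplying $h$ by an element of $T$, the matrix $P=gh^{-1}$ is a permutation matrix. It preserves $K$, hence it preserves $E$.
\end{proof}

\begin{notation}
Let $\psi$ be a symmetry. In each orbit $O\subseteq\Lambda$ of $\psi$ fix a component $\lambda_O$, and put $k_O=|O|$ and $n_O=|\lambda_O|$. For a family $\alpha=(\alpha_{O,j})$ of non-zero complex numbers, with $1\leq j\leq n_O$, we put
\[p_O(x)=\prod_j(x-\alpha_{O,j})\qquad\text{and}\qquad\varepsilon_O=\prod_j\alpha_{O,j}.\]
We call $\alpha$ \emph{integral} if $p_O\in\Z[x]$ and $\varepsilon_O=\pm1$ for all $O$. For $\lambda\in O$ we also write $k_\lambda$, $\alpha_{\lambda,j}$, $p_\lambda$ and $\varepsilon_\lambda$. Define $g_{\psi,\alpha}\in\cG$ by
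\[g_{\psi,\alpha}(v_{\lambda,j})=\begin{cases}\alpha_{O,j}\,v_{\psi\lambda,j}&\text{if }\psi\lambda=\lambda_O\text{ for some }O,\\ v_{\psi\lambda,j}&\text{otherwise.}\end{cases}\]
\end{notation}

The map $g=g_{\psi,\alpha}$ sends $L[m]$ onto $L[\psi m]$. If $N$ is a multiple of $k_\lambda$ for every $\lambda$ that meets $\supp m$, then $g^N$ acts on $L[m]$ and on $\Lb[m]$ as the scalar
\begin{equation}\label{eq:scalar}
\prod_{v_{\lambda,j}\in\supp m}\alpha_{\lambda,j}^{\,m(v_{\lambda,j})N/k_\lambda}.
\end{equation}

We call two elements of $\cG$ \emph{equivalent} if they have the same characteristic polynomial on every $L_d$ and every $\Lb_d$. By continuity, an invertible limit of $\cG$-conjugates of $g$ is equivalent to $g$. The next result is a form of \cite[Section 3.1]{Wit}. Our proof uses the filtration by vertex degree from \cite[Section 4]{DL}.

\begin{proposition}\label{prop:normal}
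Every $g\in\cG_\Z$ is equivalent to some $g_{\psi,\alpha}$ with $\alpha$ integral. Conversely, for every symmetry $\psi$ and every integral $\alpha$ there is a $\varphi\in\Aut(A_\Gamma)$ such that $\varphi_1$ is equivalent to $g_{\psi,\alpha}$.
\end{proposition}
\begin{proof}
Write $g=Ph$ as in Lemma \ref{lem:G} and let $\psi$ be the symmetry induced by $P$. The diagonal map $\delta_t\colon v\mapsto t^{\deg v}v$ commutes with $P$, and $\delta_tE_{uv}\delta_t^{-1}=t^{\deg u-\deg v}E_{uv}$. As $t\to0$, the conjugates $\delta_tg\delta_t^{-1}$ tend to $g_0=Ph_0$, where $h_0$ is the block diagonal part of $h$ with respect to the $W_\lambda$. The matrix $g_0$ has integer entries and $\det g_0=\det g$. So $g_0$ is equivalent to $g$ and maps each $\Z^\lambda$ onto $\Z^{\psi\lambda}$.

Let $B_O\in\GL(\Z^{\lambda_O})$ be the restriction of $g_0^{k_O}$. Its eigenvalues $\alpha_{O,j}$ form an integral family. Choose a basis $e_1,\dots,e_{n_O}$ of $W_{\lambda_O}$ with $B_Oe_j\in\alpha_{O,j}e_j+\sum_{l>j}\C e_l$. Conjugate $g_0$ by the element of $\prod_\lambda\GL(W_\lambda)$ that, for each $O$, sends $g_0^ie_j$ to $v_{\psi^i\lambda_O,j}$ for $0\leq i<k_O$. Then conjugate by $v_{\lambda,j}\mapsto t^jv_{\lambda,j}$ and let $t\to0$. The limit is $g_{\psi,\alpha}$.

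For the converse, automorphisms of $\Gamma$, inversions $v\mapsto v^{-1}$ of one vertex and the maps $v\mapsto vu$ for twins $u,v$ all define automorphisms of $A_\Gamma$. So every element of $\prod_\lambda\GL(\Z^\lambda)$, composed with $\psi$, is induced by an automorphism of $A_\Gamma$. Choose such a map $g_0$ for which $B_O$ is the companion matrix of $p_O$, and apply the previous paragraph.
\end{proof}

\section{The second step: the Reidemeister spectrum}\label{sec:spectrum}

For a symmetry $\psi$ and $c\geq2$ we put
\[F_{\psi,c}(\alpha)=\prod_{d=1}^c\det\left(1-g_{\psi,\alpha}\mid L_d\right).\]
Permuting the numbers $\alpha_{O,j}$ for a fixed $O$ replaces $g_{\psi,\alpha}$ by a conjugate in $\cG$. Hence $F_{\psi,c}$ is a polynomial in the coefficients of the $p_O$. Propositions \ref{prop:R} and \ref{prop:normal} and Theorem \ref{thm:gr} give
\begin{equation}\label{eq:spec}
\Spec(G_{\Gamma,c})=\{|F_{\psi,c}(\alpha)|_\infty\mid\psi\text{ a symmetry, }\alpha\text{ integral}\}.
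\end{equation}
For $c=2$ we can write these polynomials down. To $e=\{\lambda,\mu\}\in\cN$ we attach
\[f_e(\alpha)=\begin{cases}
\displaystyle\prod_{i<j}(1-\alpha_{\lambda,i}\alpha_{\lambda,j})&\text{if }\lambda=\mu,\\[12pt]
\displaystyle\prod_i(1+\alpha_{\lambda,i})\prod_{i<j}(1-\alpha_{\lambda,i}\alpha_{\lambda,j})&\text{if $\lambda\neq\mu$ and a power of $\psi$ swaps $\lambda$ and $\mu$},\\[12pt]
\displaystyle\prod_{i,j}\left(1-\alpha_{\lambda,i}^{N/k_\lambda}\alpha_{\mu,j}^{N/k_\mu}\right)&\text{otherwise, with }N=\lcm(k_\lambda,k_\mu).
\end{cases}\]
This number depends only on the $\psi$-orbit of $e$. It is an integer when $\alpha$ is integral.

\begin{theorem}\label{thm:spectrum}
For every graph $\Gamma$,
\[\Spec(G_\Gamma)=\left\{\Bigl|\prod_Op_O(1)\prod_ef_e(\alpha)\Bigr|_\infty\;\middle|\;\psi\text{ a symmetry, }\alpha\text{ integral}\right\},\]
where $O$ runs over the $\psi$-orbits in $\Lambda$ and $e$ over representatives of the $\psi$-orbits in $\cN$.
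\end{theorem}
\begin{proof}
Put $g=g_{\psi,\alpha}$. If $g$ permutes the summands of $U_1\oplus\dots\oplus U_r$ cyclically, then $1-g$ has determinant $\det(1-g^r\mid U_1)$ on this sum. In particular $\det(1-g\mid L_1)=\prod_Op_O(1)$.

Next, $L_2$ is the direct sum of the spaces $U_e=[W_\lambda,W_\mu]$ for $e=\{\lambda,\mu\}\in\cN$, and $gU_e=U_{\psi e}$. Let $r$ be the length of the orbit of $e$. By \eqref{eq:spec} it suffices to show that $\det(1-g^r\mid U_e)=f_e(\alpha)$. In the first case $r=k_\lambda$ and $U_e\cong\bigwedge^2W_\lambda$. In the third case $r=N$ and $U_e\cong W_\lambda\otimes W_\mu$. Both follow from \eqref{eq:scalar}.

In the second case $r=k_\lambda/2$. Put $u_j=v_{\lambda,j}$ and $w_j=g^ru_j$, so that $g^rw_j=\alpha_{\lambda,j}u_j$. The brackets $[u_i,w_j]$ form a basis of $U_e$, and
\begin{equation}\label{eq:flip}
g^r[u_i,w_j]=-\alpha_{\lambda,j}[u_j,w_i].
\end{equation}
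Each $[u_i,w_i]$ contributes a factor $1+\alpha_{\lambda,i}$. For $i<j$, the plane spanned by $[u_i,w_j]$ and $[u_j,w_i]$ contributes $1-\alpha_{\lambda,i}\alpha_{\lambda,j}$.
\end{proof}

\section{The third step: the $R_\infty$--property}\label{sec:rinfty}

In this section $\Gamma$ is not complete, so that $\cN\neq\emptyset$. We look for the first degree in which an eigenvalue $1$ is unavoidable, once $\psi$ and the signs $\varepsilon_O$ have been chosen. The set $M$ below plays the role of the set of components with sign $-1$.

\begin{definition}\label{def:rho}
Let $\psi$ be a symmetry and let $\nu(\lambda)$ be the $2$-adic valuation of the orbit length $k_\lambda$. A component $\lambda$ is \emph{forced} if $|\lambda|=1$ or if $\{\lambda,\psi^i\lambda\}\in\cN$ for some $i\geq0$. A \emph{marking} for $\psi$ is a $\psi$-invariant set $M\subseteq\Lambda$ that contains all forced components. The \emph{level} of $\lambda$ is
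\[\ell(\lambda)=\begin{cases}2\nu(\lambda)+1&\text{if }\lambda\in M,\\ 2\nu(\lambda)&\text{if }\lambda\notin M.\end{cases}\]
We say that $\lambda$ \emph{dominates} $\mu$ if $\ell(\lambda)$ is odd and $\ell(\lambda)>\ell(\mu)$. The \emph{weight} of $\{\lambda,\mu\}\in\cN$ is
\[\begin{cases}2|\lambda|+|\mu|&\text{if $\lambda$ dominates $\mu$},\\ |\lambda|+2|\mu|&\text{if $\mu$ dominates $\lambda$},\\ |\lambda|+|\mu|&\text{otherwise.}\end{cases}\]
Let $w(\psi,M)$ be the least weight of a non-commuting pair. Finally, put
\[\rho(\Gamma)=\max\{w(\psi,M)\mid\psi\text{ a symmetry, $M$ a marking for }\psi\}.\]
\end{definition}

We first produce eigenvalues $1$. As in \cite{DG,Wit} they come from the relations $\varepsilon_O=\pm1$. To reach the lowest possible degree we keep track of the signs, and we also use brackets that are spread over two components of one orbit.

\begin{lemma}\label{lem:upper}
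Let $\psi$ be a symmetry and let $\alpha$ be integral. There are a marking $M$ for $\psi$ and a degree $d\leq w(\psi,M)$ such that $g=g_{\psi,\alpha}$ has eigenvalue $1$ on $\Lb_d$, and hence on $L_d$.
\end{lemma}
\begin{proof}
We use the following observation.
\begin{itemize}
\item[$(*)$] If the $\psi$-orbit of $m$ has exactly $N$ elements and $g^N$ fixes some non-zero $x\in\Lb[m]$, then $g$ has eigenvalue $1$ on $\Lb_{|m|}$.
\end{itemize}
Indeed, $x+gx+\dots+g^{N-1}x$ is fixed by $g$, and its terms have distinct multidegrees.

Suppose that $\{\lambda,\mu\}\in\cN$, that $\lambda$ and $\mu$ lie in one orbit and that $n=|\lambda|\geq2$. For $a\in\{1,2\}$ consider
\begin{equation}\label{eq:spread}
m=a(v_{\lambda,1}+v_{\mu,2}+\dots+v_{\mu,n}).
\end{equation}
Lemma \ref{lem:support}(ii) with $S_1=\{v_{\lambda,1}\}$ gives $\Lb[m]\neq0$. A power of $\psi$ that fixes $m$ has to fix $v_{\lambda,1}$, so the orbit of $m$ has $k_\lambda$ elements. By \eqref{eq:scalar}, $g^{k_\lambda}$ acts on $\Lb[m]$ as $\varepsilon_\lambda^a$. So $(*)$ gives an eigenvalue $1$ in degree $an$ whenever $\varepsilon_\lambda^a=1$.

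It follows that a forced component $\lambda$ with $\varepsilon_\lambda=1$ gives an eigenvalue $1$ in degree $|\lambda|$. For $|\lambda|\geq2$ use \eqref{eq:spread} with $a=1$, and for $|\lambda|=1$ apply $(*)$ to $m=v_{\lambda,1}$.

Now let $M$ consist of the forced components and the components with $\varepsilon_\lambda=-1$. Take $\{\lambda,\mu\}\in\cN$ of weight $w=w(\psi,M)$. If $\lambda$ or $\mu$ is forced and has sign $1$, we are done, because $|\lambda|,|\mu|<w$. We may thus assume that each of $\lambda$ and $\mu$ lies in $M$ exactly when its sign is $-1$. We find an eigenvalue $1$ in degree $w$.

\emph{Case 1: $\lambda$ and $\mu$ lie in the same orbit.} Then $\lambda$ is forced, so $\varepsilon_\lambda=-1$, and $w=2|\lambda|$. If $|\lambda|\geq2$, use \eqref{eq:spread} with $a=2$. Otherwise $\lambda=\{u\}$ and $\mu=\{v\}$ for distinct non-adjacent vertices, and we take $m=u+v$. If no power of $\psi$ swaps $u$ and $v$, the orbit of $m$ has $k_\lambda$ elements and $g^{k_\lambda}[u,v]=[-u,-v]=[u,v]$. If some power swaps them, the orbit has $k_\lambda/2$ elements, and $g^{k_\lambda/2}$ fixes $[u,v]$ by \eqref{eq:flip}. In both situations $(*)$ applies.

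\emph{Case 2: $\lambda$ and $\mu$ lie in different orbits.} Assume that $\ell(\lambda)\geq\ell(\mu)$. Put $a=2$ if $\lambda$ dominates $\mu$ and $a=1$ otherwise, and let $m=a\sum_{v\in\lambda}v+\sum_{v\in\mu}v$. Then $|m|=w$, the orbit of $m$ has $N=\lcm(k_\lambda,k_\mu)$ elements, and $\Lb[m]\neq0$ by Lemma \ref{lem:support}(ii). Since $\nu(\lambda)\geq\nu(\mu)$, the number $N/k_\lambda$ is odd. So $g^N$ acts on $\Lb[m]$ as $\varepsilon_\lambda^a\,\varepsilon_\mu^{N/k_\mu}$.

The first factor is $-1$ if and only if $\ell(\lambda)$ is odd and $a=1$. The second is $-1$ if and only if $\mu\in M$ and $\nu(\mu)=\nu(\lambda)$. Each of these conditions says that $\ell(\lambda)$ and $\ell(\mu)$ are equal and odd. Hence the product is $1$ and $(*)$ applies.
\end{proof}

For the converse we have to exclude an eigenvalue $1$ in all multidegrees of small degree, including those that involve many orbits.

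\begin{lemma}\label{lem:lower}
Let $M$ be a marking for a symmetry $\psi$ and let $2\leq c<w(\psi,M)$. Then $F_{\psi,c}(\alpha)\neq0$ for some integral $\alpha$.
\end{lemma}
\begin{proof}
Prescribe $\varepsilon_O=-1$ for $O\subseteq M$ and $\varepsilon_O=1$ for the other orbits. This fixes the constant terms of the $p_O$, and $F_{\psi,c}$ becomes a polynomial in their remaining non-leading coefficients. A non-zero polynomial is non-zero at some integer point. So it suffices to find one family $\alpha$ with the prescribed signs and $F_{\psi,c}(\alpha)\neq0$, and this family need not be integral. We take for the $\alpha_{O,j}$ with $j\geq2$ pairwise distinct primes, and put $\alpha_{O,1}=\varepsilon_O/\prod_{j\geq2}\alpha_{O,j}$.

Suppose that $g=g_{\psi,\alpha}$ fixes a non-zero $x\in L_d$. We show that some non-commuting pair has weight at most $d$. Then $d>c$, as required.

Choose a multidegree $m$ in which $x$ has a non-zero part. Let $S$ be the set of orbits that contain a component meeting $\supp m$, and let $N=\lcm(k_O\mid O\in S)$. Since $\psi^Nm=m$, the map $g^N$ fixes this part of $x$, so the scalar \eqref{eq:scalar} equals $1$. By unique factorisation into primes, the number $a_O=\sum_{\lambda\in O}m(v_{\lambda,j})$ does not depend on $j$. Therefore $a_O\geq1$ for $O\in S$, and
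\[d=\sum_{O\in S}a_On_O,\qquad\prod_{O\in S}\varepsilon_O^{\,a_ON/k_O}=1.\]
The functions $\nu$ and $\ell$ are constant on orbits. Let $\ell^*$ be the highest level in $S$ and let $S^*\subseteq S$ consist of the orbits of that level. The number $N/k_O$ is odd exactly when $\nu(O)$ is maximal in $S$. So if $\ell^*$ is odd, then $\varepsilon_O^{N/k_O}=-1$ exactly for $O\in S^*$. We conclude that
\begin{equation}\label{eq:parity}
\ell^*\text{ odd}\quad\Longrightarrow\quad\sum_{O\in S^*}a_O\geq2.
\end{equation}

First assume that $S=\{O\}$. If $d=1$, then $n_O=1$, so $O\subseteq M$, and this contradicts \eqref{eq:parity}. Hence $d\geq2$. Since $L[m]\neq0$, the vertices in $\supp m$ do not all commute. So there is a non-commuting pair inside $O$, and it has weight $2n_O$. The components of $O$ are then forced, and \eqref{eq:parity} gives $d\geq2n_O$.

Now assume that $|S|\geq2$. Choose $O\in S^*$ with $n_O$ minimal. By Lemma \ref{lem:support}(i) there is a pair $\{\lambda,\mu\}\in\cN$ with $\lambda\in O$ and $\mu\in O'$ for some $O'\in S\setminus\{O\}$. The component $\mu$ does not dominate $\lambda$. If $\lambda$ does not dominate $\mu$ either, the weight is $n_O+n_{O'}\leq d$. If it does, then $\ell^*$ is odd and $O'\notin S^*$. By \eqref{eq:parity} and the choice of $O$,
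\[d\geq\sum_{O''\in S^*}a_{O''}n_{O''}+n_{O'}\geq2n_O+n_{O'},\]
and the right-hand side is the weight of $\{\lambda,\mu\}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a graph that is not complete and let $c\geq2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $G_{\Gamma,c}$ has the $R_\infty$--property;
\item[(ii)] its metabelian quotient $Q_{\Gamma,c}$ has the $R_\infty$--property;
\item[(iii)] $c\geq\rho(\Gamma)$.
\end{enumerate}
In particular, the $R_\infty$--nilpotency index of $A_\Gamma$ equals $\rho(\Gamma)$.
\end{theorem}
\begin{proof}
Assume (iii) and let $\varphi$ be an automorphism of $G_{\Gamma,c}$ or $Q_{\Gamma,c}$. By Proposition \ref{prop:normal} and Lemma \ref{lem:upper}, the map $\varphi_d$ has eigenvalue $1$ for some $d\leq\rho(\Gamma)$. So Proposition \ref{prop:R} gives (i) and (ii). Next, (ii) implies (i), because $Q_{\Gamma,c}$ is the quotient of $G_{\Gamma,c}$ by a characteristic subgroup. If $c<\rho(\Gamma)$, then (i) fails by Lemma \ref{lem:lower} and \eqref{eq:spec}. The last claim follows because $\rho(\Gamma)\geq2$ and the automorphism $-1$ of the abelianisation has finite Reidemeister number.
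\end{proof}

The choice $\psi=\mathrm{id}$, $M=\Lambda$ gives $\rho(\Gamma)\geq\xi(\Gamma)$, and the definition of the weights gives $\rho(\Gamma)\leq\Xi(\Gamma)$. So Theorem \ref{thm:main} contains the bounds \eqref{eq:bounds}. For $c=2$ the markings drop out.

\begin{corollary}\label{cor:two}
The group $G_\Gamma$ has the $R_\infty$--property if and only if, for every $\sigma\in\Aut(\Gamma)$, there are two distinct non-adjacent vertices without twins whose $\sigma$-orbits have lengths of the same $2$-adic valuation.
\end{corollary}
\begin{proof}
A non-commuting pair has weight $2$ exactly when it consists of two components of size one with the same level. Such components lie in every marking, so their levels agree if and only if their values of $\nu$ agree. Finally, the symmetries are the permutations of $\Lambda$ induced by $\Aut(\Gamma)$, and a vertex without twins has the same orbit length as its component.
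\end{proof}

\begin{remark}
In particular $G_\Gamma$ has the $R_\infty$--property when $\Aut(\Gamma)$ fixes two non-adjacent vertices. This covers \cite[Theorem 4.4]{DL}, where there is a unique vertex of degree $|V|-2$: that vertex and its only non-neighbour are fixed.
\end{remark}

The next consequence was proved for free groups in \cite{DG}.

\begin{corollary}
For $k\geq2$, the quotient of a non-abelian right-angled Artin group $A_\Gamma$ by its $k$-th derived subgroup has the $R_\infty$--property.
\end{corollary}
\begin{proof}
The group $Q_{\Gamma,\rho(\Gamma)}$ is a quotient of this group by a characteristic subgroup.
\end{proof}

\begin{corollary}
Let $X$ be a nilmanifold with fundamental group $G_{\Gamma,c}$. All self-homotopy equivalences of $X$ can be deformed to maps without fixed points if and only if $c\geq\rho(\Gamma)$.
\end{corollary}
\begin{proof}
The manifold $X$ is aspherical, so every automorphism of $G_{\Gamma,c}$ is induced by a self-homotopy equivalence. As $\dim X\geq3$, the facts recalled in the introduction reduce the claim to Theorem \ref{thm:main}.
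\end{proof}

\section{Examples}

\subsection{Free products of free abelian groups}
The following family shows that the index can lie strictly between the bounds \eqref{eq:bounds}, and that the symmetries matter.

\begin{theorem}
Let $r\geq2$ and $2\leq n_1\leq\dots\leq n_r$. Let $n_*$ be the least number that occurs an odd number of times among $n_3,\dots,n_r$. The $R_\infty$--nilpotency index of $\Z^{n_1}*\dots*\Z^{n_r}$ is
\[\min\{n_1+2n_2,\;2n_3,\;n_2+n_*\},\]
where a term is omitted if $n_3$ or $n_*$ does not exist.
\end{theorem}
\begin{proof}
The graph is a disjoint union of complete graphs $\lambda_1,\dots,\lambda_r$ with $|\lambda_j|=n_j$. These are its components, and $\cN$ consists of all pairs of distinct components.

Let $\psi$ fix $\lambda_1$ and $\lambda_2$ and swap the remaining components of each size in pairs, leaving one fixed if their number is odd. Let $M=\Lambda\setminus\{\lambda_1\}$. A pair that contains $\lambda_1$ has weight at least $n_1+2n_2$. For $j\geq3$, the pair $\{\lambda_2,\lambda_j\}$ has weight $n_2+2n_j\geq n_1+2n_2$ if $\lambda_j$ is moved, and weight $n_2+n_j\geq n_2+n_*$ if it is fixed. All other weights are at least $2n_3$. This gives the lower bound.

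Now let $\psi$ and $M$ be arbitrary and put $w=w(\psi,M)$. The pair $\{\lambda_1,\lambda_2\}$ shows that $w\leq n_1+2n_2$. If $\lambda_j$ is moved, the pair $\{\lambda_j,\psi\lambda_j\}$ shows that $w\leq2n_j$. So we may assume that $\lambda_1$ and $\lambda_2$ are fixed. If $j\geq3$ and $\nu(\lambda_j)=0$, then $\lambda_1,\lambda_2,\lambda_j$ have levels in $\{0,1\}$. Two of these levels agree, so $w\leq n_2+n_j$. Hence $w\leq2n_3$, whether or not $\lambda_3$ is moved. Finally, $\psi$ permutes the $\lambda_j$ with $j\geq3$ and $n_j=n_*$. Their number is odd, so one of them has an orbit of odd length, and $w\leq n_2+n_*$.
\end{proof}

For instance, the groups $\Z^2*\Z^3*\Z^3$, $\Z^2*\Z^3*\Z^4$ and $\Z^2*\Z^3*\Z^4*\Z^4$ have index $6$, $7$ and $8$, while $\xi=5$ and $\Xi=8$ for all three. A third factor $\Z^4$ brings the index back to $7$.

\subsection{Graphs with large components}
Dekimpe, S.~Tertooy and A.R.~Vargas \cite{DTV} showed that the free 2-step nilpotent groups of rank at least $4$ have full spectrum. Like them we use companion matrices of explicit polynomials, one of which is nearly palindromic. We have not tried to optimise the constant $29$.

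\begin{theorem}
If every component of $\Gamma$ has at least $3$ vertices, then $1\in\Spec(G_\Gamma)$. If in addition some component has at least $29$ vertices, then $G_\Gamma$ has full Reidemeister spectrum.
\end{theorem}
\begin{proof}
Write $p^*(x)=x^{\deg p}p(1/x)$. For monic $p$ with roots $\beta$ we have $p^*(x)=\prod_\beta(1-x\beta)$. Consider
\[q_3=x^3-x-1,\qquad q_4=x^4+x^3-1,\qquad q_5=x^5-x^3-x^2+x+1,\qquad q=q_3q_4q_5.\]
These polynomials take values $\pm1$ at $0$, $1$ and $-1$. So $\beta$ and $\beta\pm1$ are algebraic units for every root $\beta$ of $q$. Moreover $q_4(\pm i)=\mp i$, and $q_5(\omega)=\omega$ for both primitive cube roots of unity $\omega$. So $\beta^2+1$ is a unit if $q_4(\beta)=0$, and $\beta^2+\beta+1$ is a unit if $q_5(\beta)=0$. The identities
\begin{align*}
q_3^*+q_3&=-x(x+1), & q_4^*+q_3&=x^3(1-x),\\
q_4^*+q_4&=x(x^2+1), & q_5^*-(x-1)q_3&=x^5,\\
q_5^*-q_5&=x(x-1)(x^2+x+1), & q_5^*-xq_4&=(1-x)(1+x)^2
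\end{align*}
now show that $q_l^*(\beta)$ is a unit whenever $q_j(\beta)=0$ and $j\leq l$. Hence $1-\beta\beta'$ is a unit for all roots $\beta,\beta'$ of $q$, equal or not.

Apply Theorem \ref{thm:spectrum} with $\psi=\mathrm{id}$, taking for each $p_\lambda$ a product of copies of $q_3,q_4,q_5$ of total degree $|\lambda|$. All factors $p_\lambda(1)$ and $f_e(\alpha)$ are integers and units. So the Reidemeister number is $1$.

For the second claim put $P_t=qq^*\cdot(x^2+tx+1)+x^{14}$ with $t\in\Z$. This polynomial is monic of degree $26$, with $P_t(0)=1$, $P_t(\pm1)=3\pm t$ and $P_t^*=P_t+x^{12}(1-x^2)$. Let $\theta_1,\dots,\theta_{26}$ be its roots. If $q(\beta)=0$, then $P_t^*(\beta)=\beta^{12}$, so all $1-\beta\theta_j$ are units. The product $D(t)=\prod_{j<l}(1-\theta_j\theta_l)$ is a polynomial in $t$, and
\[D(t)^2\prod_j(1-\theta_j^2)=\prod_jP_t^*(\theta_j)=\prod_j(1-\theta_j^2)=9-t^2.\]
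Thus $D(t)^2=1$ for all $t$. For one component $\lambda$ with $|\lambda|\geq29$, replace $p_\lambda$ by $P_t$ times a product of copies of $q_3,q_4,q_5$ of degree $|\lambda|-26$. All $f_e(\alpha)$ remain $\pm1$, and the Reidemeister number becomes $|t+3|_\infty$.
\end{proof}

A condition on the sizes is necessary. A component of size one gives a factor $p_O(1)\in\{0,2\}$, which makes every finite Reidemeister number even.

\subsection{Graphs that encode set splitting}
We show that the maximum in Definition \ref{def:rho} reflects a real difficulty. The idea of encoding truth assignments by automorphisms that have to move prescribed vertices goes back to A.~Lubiw's work on fixed point free automorphisms \cite{Lubiw}.

\begin{theorem}\label{thm:conp}
Fix $c\geq2$. The problem of deciding, for a given graph $\Gamma$, whether $G_{\Gamma,c}$ has the $R_\infty$--property is coNP-complete.
\end{theorem}
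\begin{proof}
The property fails for complete graphs. For other graphs, a pair $(\psi,M)$ with $w(\psi,M)>c$ certifies failure and can be checked in polynomial time. So the problem is in coNP by Theorem \ref{thm:main}.

The following set splitting problem is NP-complete \cite[Problem SP4]{GJ}. Given $s\geq1$ subsets $C_1,\dots,C_s$ of $\{1,\dots,r\}$, each of size $2$ or $3$, is there a map $x\colon\{1,\dots,r\}\to\mathbb{F}_2$ that is constant on no $C_j$? From an instance we build an auxiliary graph $\Delta$ whose nodes are disjoint finite sets:
\begin{itemize}
\item a node $a_{i,y}$ of size $c+i$, for $1\leq i\leq r$ and $y\in\mathbb{F}_2$;
\item a node $b_{j,f}$ of size $c+r+j$, for $1\leq j\leq s$ and $f\colon C_j\to\mathbb{F}_2$, joined to $a_{i,f(i)}$ for all $i\in C_j$;
\item a node $u_{j,\{f,f+1\}}$ of size $c-1$, for each $j$ and each such pair of maps, joined to $b_{j,f}$ and $b_{j,f+1}$;
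\item a node $z$ of size $1$, joined to all $u$-nodes.
\end{itemize}
The vertex set of $\Gamma$ is the union of the nodes. Two distinct vertices are non-adjacent exactly when they lie in the same node or in joined nodes. This graph can be built in polynomial time.

We check that the nodes are the components of $\Gamma$. Vertices in one node are twins. Suppose that a vertex of a node $\lambda$ has a twin in another node $\mu$. Then every third node is joined to both or to neither. If $\lambda$ or $\mu$ has at least two elements, the two nodes are also joined to each other. Since $\Delta$ is bipartite, they then form an isolated edge of $\Delta$, and there is no such edge. Otherwise $c=2$, and $\lambda,\mu$ are among $z$ and the $u$-nodes. But these have pairwise different sets of neighbours among the $b$-nodes.

A symmetry preserves $\Delta$ and the sizes. So it acts on the $a$-nodes as $a_{i,y}\mapsto a_{i,y+x(i)}$ for some map $x$. It must then replace $f$ by $f+x|_{C_j}$ in the $b$-nodes and the $u$-nodes, and fix $z$. Conversely, every $x$ defines a symmetry in this way, of order at most two. All components are forced, so $M=\Lambda$.

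The only non-commuting pairs with $|\lambda|+|\mu|\leq c$ are the pairs $\{z,u_{j,\{f,f+1\}}\}$, for which the sum is $c$. Such a pair has weight greater than $c$ exactly when its $u$-node is moved, that is, when $x$ is not constant on $C_j$. Hence $\rho(\Gamma)>c$ if and only if the instance has a solution.
\end{proof}

\subsection{Graphs with at most four vertices}
Let $K_n$, $P_n$ and $C_n$ be the complete graph, the path and the cycle on $n$ vertices. For graphs, $*$ denotes the simplicial join and $nK_r$ the disjoint union of $n$ copies of $K_r$.

We first apply Theorem \ref{thm:spectrum} to $2K_2$, which has two components of size two. For $\psi=\mathrm{id}$, write the two polynomials as $x^2-sx+\varepsilon$ and $x^2-tx+\varepsilon'$. For $(\varepsilon,\varepsilon')=(-1,-1)$, $(1,1)$ and $(-1,1)$ the formula gives, up to sign,
\[st(s+t)^2,\qquad(2-s)(2-t)(s-t)^2\qquad\text{and}\qquad s(2-t)(s^2-t^2+4).\]
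If $\psi$ swaps the components, there is one polynomial $p=x^2-sx+\varepsilon$, and we get $p(1)p(-1)(1-\varepsilon)$. This is $0$ or $-2s^2$. After a change of variables we obtain
\[\Spec(G_{2K_2})=\{|2n^2|_\infty,\ |nm(n+m)^2|_\infty,\ |nm(n^2-m^2-4m)|_\infty\mid m,n\in\Z\}.\]

\begin{remark}
All finite numbers in this set are even, whereas Theorem 7.4 in the February 2022 version of \cite{DL} also lists the odd cubes. The difference comes from the exchange of the indices $i$ and $j$ in \eqref{eq:flip}, which is absent from the matrix in Example 6.3 of that version.
\end{remark}

Finally, Table \ref{tab:small} lists the index for all non-complete graphs with at most four vertices, as given by Definition \ref{def:rho}.

\begin{table}[ht]
\centering
\begin{tabular}{c|l}
$\rho(\Gamma)$ & Graphs $\Gamma$\\ \hline
$2$ & $P_4$,\quad $P_3\sqcup K_1$\\
$4$ & $2K_1$,\quad $P_3$,\quad $K_2\sqcup K_1$,\quad $K_2\sqcup2K_1$,\quad $C_4$,\quad $K_1*(K_2\sqcup K_1)$,\quad $K_2*2K_1$\\
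$5$ & $K_3\sqcup K_1$\\
$6$ & $3K_1$,\quad $K_1*3K_1$,\quad $2K_2$\\
$8$ & $4K_1$
\end{tabular}
\caption{The $R_\infty$--nilpotency index of $A_\Gamma$ for graphs with at most four vertices.}
\label{tab:small}
\end{table}

\end{document}
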